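\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\N{{\mathcal N}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{\sc Moments and H\"older continuity for the nonlinear stochastic wave equation above three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation with Lipschitz coefficients and multiplicative Gaussian noise, white in time and homogeneous in space, in spatial dimensions $n\ge4$. Conus and Dalang constructed a square integrable random field solution, and obtained higher moments and H\"older continuity only for affine coefficients. For $n=4$ we prove that all moments are finite and that the sample paths are H\"older continuous, for arbitrary Lipschitz coefficients and a class of covariances containing every Riesz kernel $|x|^{-\beta}$, $0<\beta<2$. We also show that the moment bounds do not extend to all dimensions. For the covariance $e^{-|x|^2}$, all moments are finite for all Lipschitz coefficients if and only if $n\le5$. The positive results are obtained by adding the Dirichlet-to-Neumann damping of the stochastic viscous wave equation, which makes the Green's function an integrable function, and proving estimates that do not depend on the viscosity.
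\end{abstract}

\section{Introduction}

The subject of this paper is the nonlinear stochastic wave equation
\begin{equation}\label{model}
u_{tt}-\Delta u=\sigma(u)W(dt,dx)+b(u)\quad\text{in }\R^n,\qquad u(0,\cdot)=u_t(0,\cdot)=0,
\end{equation}
where $\sigma,b:\R\to\R$ are Lipschitz. The noise $W$ is centered and Gaussian, with covariance $\delta_0(t-s)k(x-y)$. Throughout, $k$ is nonnegative, locally integrable and continuous away from the origin, and it is the Fourier transform of a nonnegative measure $\mu$ satisfying Dalang's condition
\begin{equation}\label{dalang}
\int_{\R^n}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty .
\end{equation}
We ask whether $u(t,x)$ has moments of all orders, and whether its sample paths are continuous.

For $n\le3$ the fundamental solution of the wave equation is a nonnegative measure, and the answers are known. Walsh's theory \cite{Walsh}, extended by Dalang and Frangos \cite{DF} and Dalang \cite{Dalang}, gives a solution with all moments finite. H\"older continuity, under slightly stronger conditions on $\mu$, is due to Millet and Sanz-Sol\'e \cite{MS} for $n=2$, and to Dalang and Sanz-Sol\'e \cite{DSS} and Hu, Huang and Nualart \cite{HHN} for $n=3$. See \cite{HT} for recent work with non-Lipschitz coefficients in dimension three.

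For $n\ge4$ the fundamental solution is not a measure, and the usual proof of $L^p$ bounds is unavailable. Solutions with values in $L^2$-based spaces were studied in \cite{Peszat,DM,DSS05}. The closest earlier work is that of Conus and Dalang \cite{CD}. They used spatial stationarity and Plancherel's theorem to construct a square integrable random field solution in every dimension. Their bounds on higher moments and their H\"older estimates rest on a series expansion that requires $\sigma$ to be affine. They left the nonlinear case open, and we know of no later solution of it in any dimension $n\ge4$.

Our starting point is an idea of Kuan and \v{C}ani\'c \cite{KC} from fluid-structure interaction. A viscous fluid damps an elastic membrane through the Dirichlet-to-Neumann operator, which leads to
\begin{equation}\label{viscous}
u_{tt}+2\nu\sqrt{-\Delta}\,u_t-\Delta u=\sigma(u)W(dt,dx)+b(u).
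\end{equation}
They observed that the Green's function of \eqref{viscous} is the wave kernel convolved with a Poisson kernel. It keeps the scaling of the wave equation but is bounded and integrable, and this allowed them to solve \eqref{viscous} with spacetime white noise in dimension two. We use the same factorization in higher dimensions, for two purposes. For $\nu>0$ it makes $L^p$ estimates and Malliavin calculus available. It also exhibits the viscous kernel as an average of translates of the wave kernel, so that translation invariant estimates hold uniformly in $\nu$. The main work is to find such estimates.

We prove three results.
\begin{enumerate}
\item Let $n=4$, and suppose that for some $\beta\in(0,2)$,
\begin{equation}\label{riesz}
\mu(d\xi)\le C|\xi|^{\beta-4}\,d\xi .
\end{equation}
Then all moments of $u$ are finite, and $u$ has a modification that is locally H\"older continuous of every order less than $(2-\beta)/4$ (Theorems \ref{mom4} and \ref{holder}). This covers all Riesz kernels that satisfy \eqref{dalang}.
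\item Let $n=5$ and $\int(1+|\xi|^2)\,d\mu<\infty$. Then all moments of $u$ are finite (Theorem \ref{mom5}).
\item Let $n\ge6$. For a large class of smooth covariances there is a bounded Lipschitz $\sigma$, and a $p$ depending only on $n$, such that $\E|u(t,x)|^p=\infty$ for every $t>0$ (Theorem \ref{counter}).
\end{enumerate}
In particular, the general moment question has a negative answer, and for the covariance $e^{-|x|^2}$ five is the last dimension in which the answer is positive.

Several of our tools have a history. Controlling a random PDE through its sensitivity to the noise is standard in stochastic homogenization \cite{GO}. The rotation fields used in the Appendix are those of Klainerman \cite{Kl}. The principle that rare focusing events govern high moments of random waves is due to Berry \cite{Berry}, and Tao \cite{Tao} used focusing to produce singularities for deterministic wave systems with bounded nonlinearities in high dimensions.

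Section \ref{prelim} collects facts on the kernels and the noise. Section \ref{moments} contains the moment bounds and Section \ref{Holder} the H\"older estimates. The counterexample is built in Section \ref{blow}. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ for a spatial $L^2$ norm or an operator norm. The uniform probability measure on $\partial B(0,R)$ is $m_R$, with $m_0=\delta_0$. We fix a smooth radial probability density $\rho$ supported in the unit ball and put $\rho_\ell=\ell^{-n}\rho(\cdot/\ell)$.

\subsection{The wave kernel and the viscous wave kernel}

The wave kernel $G_r$ has Fourier transform $\sin(r|\xi|)/|\xi|$. It is a radial distribution supported in $\overline{B(0,r)}$, and in the open ball it is a multiple of $(r^2-|x|^2)^{-(n-1)/2}$. The classical solution formulas can be written as
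\begin{align}
G_r&=r\,m_r+\frac r2\int_0^1(m_r-m_{rs})\frac{s^3\,ds}{(1-s^2)^{3/2}}, && n=4,\label{G4}\\
G_r&=r\,m_r+\frac{r^2}{3}\,\partial_rm_r, && n=5.\label{G5}
\end{align}
Formula \eqref{G4} is obtained from $G_r=\frac1{2r}\partial_r\int_0^rm_RR^3(r^2-R^2)^{-1/2}dR$ by carrying out the differentiation.

Let $0<\nu\le1/2$ and $c_\nu=\sqrt{1-\nu^2}$, and let $P_t$ be the Poisson kernel, with Fourier transform $e^{-t|\xi|}$. The Green's function $K^\nu_t$ of \eqref{viscous} has Fourier transform $e^{-\nu t|\xi|}\sin(c_\nu t|\xi|)/(c_\nu|\xi|)$. The next lemma is taken from \cite[Sec.~2.1]{KC}, where $\nu=1/2$.

\begin{lemma}\label{kernel}
We have $K^\nu_t=c_\nu^{-1}P_{\nu t}*G_{c_\nu t}=t^{1-n}K_1^\nu(\cdot/t)$, and $K_1^\nu\in L^1\cap L^\infty$.
\end{lemma}

\begin{proof}
The identities are read off from the Fourier transform. The distribution $G_{c_\nu}$ has compact support, and all derivatives of $P_\nu$ belong to $L^1\cap L^\infty$.
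\end{proof}

\begin{remark}\label{transfer}
Since $P_{\nu t}$ is a probability density, Minkowski's inequality shows that a bound on a seminorm of $G_{c_\nu t}*F$ that is uniform over translations also holds for $K^\nu_t*F$, up to the factor $c_\nu^{-1}\le2$. We will use this repeatedly.
\end{remark}

In dimension four we need two estimates on spheres. Define the normalized trace
\[
\Gamma_{x,R}\,g=R^{-1/2}g|_{\partial B(x,R)}\in L^2(\partial B(x,R)).
\]
It is bounded on $\dot H^1(\R^4)$ uniformly in $x$ and $R$, and
\begin{equation}\label{ball}
\int_{B(x,\ell)}|g|^2=\int_0^\ell\|\Gamma_{x,R}\,g\|^2R\,dR .
\end{equation}

\begin{lemma}\label{trace}
Let $n=4$ and let $F\in L^2$ be supported in $B(y,\ell)$. Then
\[
\|\Gamma_{x,R}\,G_r*F\|^2\le\frac{C\ell^2}{(r+\ell)(|x-y|+\ell)}\|F\|^2 .
\]
\end{lemma}

\begin{lemma}\label{osc}
Let $n=4$ and $[g]_R^2=\int(|g|^2+R^2|\nabla g|^2)\,dm_R$. For smooth $g,\psi$, and uniformly in $\zeta\in\R^4$,
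\[
\Big|\frac{d}{dR}\int e^{i\zeta\cdot x}g\psi\,dm_R\Big|\le\frac CR[g]_R[\psi]_R .
\]
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Homogeneous noise and stochastic integration}

For a finite measure $g$ put $|g|_\mu^2=\int|\hat g|^2d\mu$. Choose an orthonormal basis $(f_j)$ of $L^2(\mu)$ consisting of compactly supported functions with $f_j(-\xi)=\overline{f_j(\xi)}$, and let $e_j(x)=\int e^{ix\cdot\xi}f_j\,d\mu$. The $e_j$ are real, smooth and bounded, and
\[
W=\sum_je_j\,dB^j,\qquad \sum_j|\langle g,e_j\rangle|^2=|g|_\mu^2,
\]
where the $B^j$ are independent Brownian motions. We use the Burkholder--Davis--Gundy (BDG) inequalities for scalar and Hilbert space valued martingales.

When $n=4$ and $0<\gamma<4$, we write $|g|_\gamma$ for the norm belonging to the measure $|\xi|^{\gamma-4}d\xi$. By Plancherel's theorem and scaling, $|g|_\gamma^2$ is a constant multiple of each of
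\begin{equation}\label{norms}
\iint\frac{g(dx)\overline{g(dy)}}{|x-y|^{\gamma}},\qquad
\int_0^\infty\|\rho_\ell*g\|^2\ell^{3-\gamma}d\ell,\qquad
\int_0^\infty\!\!\int\big|g(B(y,\ell))\big|^2\,\frac{dy\,d\ell}{\ell^{5+\gamma}} .
\end{equation}

We identify a function $F$ with values in a Hilbert space $\mathcal K$ with the operator $h\mapsto\langle F(\cdot),h\rangle$ on $\mathcal K$. The Schatten classes are denoted by $S_p$.

\begin{lemma}\label{rowcol}
Let $n=4$, $\mu\le\Lambda|\xi|^{\gamma-4}d\xi$, $R+r\le R_0$ and $B_0=B(x,R_0)$. Let $F\in L^2(B_0;\mathcal K)$ and $A_jh=\Gamma_{x,R}\,G_r*(e_jFh)$.
\begin{enumerate}
\item[(i)] If $0<\gamma<2$, then, as quadratic forms,
\[
\sum_jA_j^*A_j\le\frac{C\Lambda}{r}\int_{(R-r)_+}^{R+r}(\Gamma_{x,R'}F)^*(\Gamma_{x,R'}F)\,dR'.
\]
\item[(ii)] If $0<\gamma<4$ and $p>6$, then
\[
\Big\|\sum_jA_jA_j^*\Big\|_{S_{p/2}}\le C\Lambda\int_0^\infty\sup_y\|1_{B(y,\ell)\cap B_0}F\|^2\,\frac{d\ell}{\ell^{1+\gamma}},
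\]
where the norm on the right is the operator norm.
\end{enumerate}
The constants depend only on $\gamma$, $p$ and $R_0$.
\end{lemma}

\begin{proof}
Let $L$ be a bounded operator from $L^2$ to a Hilbert space with orthonormal basis $(\phi_l)$. Apply the last expression in \eqref{norms} to $gL^*\phi_l$ and sum over $l$. This gives
\begin{equation}\label{cubes}
\sum_j\|L(e_jg)\|^2\le C\Lambda\int_0^\infty\!\!\int\|L(1_{B(y,\ell)}g)\|^2\,\frac{dy\,d\ell}{\ell^{5+\gamma}} .
\end{equation}

For (i), take $L=\Gamma_{x,R}G_r*$ and $g=Fh$. By finite propagation speed we may assume that $g$ is supported where $||z-x|-R|\le r$. By Lemma \ref{trace}, the right side of \eqref{cubes} is at most
\[
C\Lambda\int|g(z)|^2\int_0^\infty\frac{\ell^{1-\gamma}\,d\ell}{(r+\ell)(|z-x|+\ell)}\,dz\le\frac{C\Lambda}r\int\frac{|g(z)|^2}{|z-x|}\,dz .
\]
Polar coordinates give (i).

For (ii), take $L=F^*1_{B_0}$ and $g=G_r*\Gamma_{x,R}^*\phi$, which is supported in $\overline{B_0}$. The left side of \eqref{cubes} is $\langle\phi,\sum A_jA_j^*\phi\rangle$. The right side is at most $C\Lambda\|g\|^2$ times the integral in (ii). Moreover $\|g\|^2\le\langle\phi,\Gamma_{x,R}(-\Delta)^{-1}\Gamma_{x,R}^*\phi\rangle$. The operator here is the normalized single layer potential. Its eigenvalues are $1/(2l+2)$, with multiplicity $(l+1)^2$, so it belongs to $S_{p/2}$ for $p>6$.
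\end{proof}

For a random operator put $\sn A_p=(\E\|A\|_{S_p}^p)^{1/p}$. The next lemma is a simple case of the noncommutative martingale inequalities of Pisier and Xu \cite{PX}. A proof is included in the Appendix.

\begin{lemma}\label{ncbdg}
Let $p$ be even, and let $A_j(s)$ be predictable operators with $\E\sum_j\int_0^t\|A_j\|_{S_2}^2ds<\infty$. Then
\[
\Big|\!\Big|\!\Big|\sum_j\int_0^tA_j\,dB^j\Big|\!\Big|\!\Big|_p^2\le C_p\int_0^t\Big(\sn{{\textstyle\sum_j}A_j^*A_j}_{p/2}+\sn{{\textstyle\sum_j}A_jA_j^*}_{p/2}\Big)ds .
\]
\end{lemma}

Finally, we recall the Gaussian Poincar\'e inequality \cite{Pisier}. If $Y\in\mathbb D^{1,p}$ has Malliavin derivative $DY$, then
\begin{equation}\label{poincare}
\|Y-\E Y\|_p\le C_p\big\|\,\|DY\|\,\big\|_p .
\end{equation}

\section{The stochastic wave equation in dimensions $n=4,5$}\label{moments}

\subsection{The concept of mild solution}

We work on the canonical space of the noise, on which spatial translations $\tau_x$ act and preserve the measure. A random field is \emph{covariant} if $Z(t,x)=Z(t,0)\circ\tau_x$. Let $Z$ be adapted and covariant with bounded second moments. Then $\E[Z(s,x)Z(s,0)]$ is the Fourier transform of a measure $\Sigma_s$ of mass $\E Z(s,0)^2$, and for regular kernels $\psi$,
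\begin{equation}\label{iso}
\E\Big|\int_0^t\!\!\int\psi_{t-s}(x-y)Z(s,y)W(ds,dy)\Big|^2=\int_0^t\!\!\iint|\hat\psi_{t-s}(\xi+\eta)|^2\mu(d\eta)\Sigma_s(d\xi)\,ds .
\end{equation}
Integrals against $dy\,ds$ satisfy a similar bound, with $t\delta_0$ in place of $\mu$. Since $k\ge0$, \eqref{dalang} implies $\sup_\xi\int(1+|\xi+\eta|^2)^{-1}\mu(d\eta)<\infty$. Hence both integrals with $\psi=\rho_\ell*G$ converge in $L^2(\Omega)$ as $\ell\to0$. The limits are the integrals of Conus and Dalang.

\begin{definition}
A \emph{mild solution} of \eqref{model} is an adapted, jointly measurable, covariant field, with second moments bounded on bounded time intervals, such that
\begin{equation}\label{mild}
u(t,x)=\int_0^t\!\!\int G_{t-s}(x-y)\big[\sigma(u(s,y))W(ds,dy)+b(u(s,y))\,dy\,ds\big].
\end{equation}
\end{definition}

By \cite{CD}, Picard iteration converges to a mild solution, which is unique and continuous in $L^2(\Omega)$. For $\psi\in C_c^\infty$, the field $\psi*u$ is given by \eqref{mild} with $\psi*G$ in place of $G$, and the integrals are then ordinary ones.

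Let $u^\nu$ be the mild solution of \eqref{viscous} with zero data and with the smooth coefficients $\sigma_\nu,b_\nu$ obtained by mollifying $\sigma,b$ at scale $\nu$. Thus $u^\nu$ solves \eqref{mild} with $K^\nu$, $\sigma_\nu$ and $b_\nu$.

\begin{lemma}\label{approx}
Assume that $\mu$ is finite, or that $n=4$ and \eqref{riesz} holds. Then $u^\nu$ exists and is covariant. For all $p$ and $T$, it is bounded in $\mathbb D^{1,p}$ on $[0,T]\times\R^n$, with a bound that may depend on $\nu$. Moreover, $\sup_{t\le T}\|u^\nu(t,0)-u(t,0)\|_2\to0$ as $\nu\to0$.
\end{lemma}

\begin{proof}
Put $\beta=0$ if $\mu$ is finite. Let $F$ be a scalar or Hilbert space valued field with $\sup_y\|F(y)\|_p\le1$. Lemma \ref{kernel}, \eqref{norms} and Minkowski's inequality give
\[
\big\|\,|K_t^\nu F|_\mu\big\|_p^2\le C\iint\frac{|K_t^\nu(y)||K_t^\nu(y')|}{|y-y'|^{\beta}}\,dy\,dy'\le C_\nu t^{2-\beta},\qquad\Big\|\int K^\nu_tF\Big\|_p\le C_\nu t .
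\]
With these bounds the standard Picard argument applies, as in \cite[Sec.~3.2]{KC} for $L^p(\Omega)$ and \cite[Ch.~2]{Nualart} for $\mathbb D^{1,p}$.

Next, $|\hat K_t^\nu(\xi)|\le C_T(1+|\xi|)^{-1}$ uniformly in $\nu$, and $\hat K^\nu_t\to\hat G_t$ pointwise. By \eqref{iso},
\[
\|u^\nu(t,0)-u(t,0)\|_2^2\le\epsilon_\nu(t)+C\int_0^t\|u^\nu(s,0)-u(s,0)\|_2^2\,ds .
\]
Here $\epsilon_\nu$ collects the errors from $K^\nu-G$, $\sigma_\nu-\sigma$ and $b_\nu-b$. It tends to zero uniformly on $[0,T]$ by dominated convergence, because the $L^2(\Omega)$ continuity of $u$ makes the measures $\Sigma_s$ of $\sigma(u)$ and $b(u)$ tight. Gronwall's inequality finishes the proof.
\end{proof}

{\bf A heuristic argument for $n=4$.} This paragraph only describes the plan. By \eqref{G4}, we need $R\mapsto\sigma(u)m_R$ to be H\"older continuous of some order above $1/2$. When $\beta$ is close to $2$, $u$ is far too rough for this, so the gain must come from cancellation along the sphere. We split the noise at a frequency $\kappa$. Resampling the high frequencies changes spherical averages by only $\kappa^{\beta/2-2}$. Once the low frequencies are fixed, $\sigma(u)$ is a superposition of plane waves whose amplitudes have gradients of size $\kappa^{\beta/2}$, and Lemma \ref{osc} applies to each of them. For an increment $h$ in $R$ the total is $\kappa^{\beta/2-2}+h\kappa^{\beta/2}$. The best $\kappa$ gives $h^{1-\beta/4}$, and $1-\beta/4>1/2$ exactly when $\beta<2$.

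\subsection{Moments in dimension four}

\begin{theorem}[{\bf Moments for $n=4$}]\label{mom4}
Let $n=4$, let $\sigma,b$ be Lipschitz, and assume \eqref{riesz} with $0<\beta<2$. Then for all $T>0$ and $p\ge2$,
\[
\sup_{t\le T}\ \sup_{x\in\R^4}\E|u(t,x)|^p<\infty .
\]
The same bound holds for $u^\nu$, uniformly in $\nu\in(0,1/2]$.
\end{theorem}

Fix $T$, a number $\gamma\in(\beta,2)$, and an even $p\ge8$ with $8/p<\gamma-\beta$. Put $R_0=2T+1$. In this subsection we write $u,K,\sigma,b$ for $u^\nu,K^\nu,\sigma_\nu,b_\nu$, and no constant depends on $\nu$. Let
\[
M(t)=1+\sup_{s\le t}\|u(s,0)\|_p,
\]
which is finite by Lemma \ref{approx}.

For $\kappa>0$ write $W=W'+W''$, where $W'$ contains the frequencies $|\xi|\le\kappa$ and $W''$ the others. These two noises are independent, and we choose the basis $(e_j)$ accordingly. Let $u^z$ be the solution driven by $\tau_zW'+W''$. It has the same law as $u$. Let $J_t(x)=D''u(t,x)$ be the Malliavin derivative with respect to $W''$, regarded as an operator on $\mathcal K=L^2(0,T;\ell^2)$. We first measure how $u$ responds to the two parts of the noise.

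\begin{lemma}\label{response}
For $t\le T$, $R\le R_0-t$ and all $x,z,\kappa$,
\begin{align}
\big\|\,\|\Gamma_{x,R}(u^z-u)(t)\|\,\big\|_p&\le C|z|\kappa^{\gamma/2}M(t),\label{low}\\
\sn{\Gamma_{x,R}J_t}_p&\le C\kappa^{\gamma/2-2}M(t).\label{high}
\end{align}
\end{lemma}

\begin{proof}
For each of the two estimates, let $Q(t)$ be the supremum of the left side over all times $s\le t$, all centers, and all radii $R\le R_0-s$. It is finite by Lemma \ref{approx}. By Remark \ref{transfer}, we may estimate each integrand below with $G_r$, $r=c_\nu(t-s)$, in place of $K_{t-s}$. The radii $R'$ in Lemma \ref{rowcol}(i) then satisfy $R'\le R_0-s$.

{\bf Low frequencies.} We have
\[
u^z-u=\int_0^tK_{t-s}*\Big[\big(\sigma(u^z)-\sigma(u)\big)dW+\sigma(u^z)\,d(\tau_zW'-W')+\big(b(u^z)-b(u)\big)ds\Big].
\]
By BDG and Lemma \ref{rowcol}(i) with exponent $\beta$, the first term contributes at most $C\int_0^tQ^2ds$ to $Q(t)^2$. So does the third, by \eqref{ball} and the bound $\|\Gamma_{x,R}G_r*g\|\le C\|g\|_{L^2(B_0)}$. The noise in the second term has spectral measure
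\[
|e^{iz\cdot\xi}-1|^21_{|\xi|\le\kappa}\,\mu(d\xi)\le C|z|^2\kappa^\gamma|\xi|^{\gamma_1-4}d\xi,\qquad\gamma_1=2-(\gamma-\beta)\in(0,2).
\]
By Lemma \ref{rowcol}(i) with exponent $\gamma_1$, that term contributes at most $C|z|^2\kappa^\gamma M(t)^2$. Gronwall's inequality gives \eqref{low}.

{\bf High frequencies.} For $h\in\mathcal K$,
\[
J_th=\int_0^tK_{t-s}*\Big[\sigma(u)\sum_j{}''\,h_j(s)e_j\,ds+\sigma'(u)\,J_sh\,dW+b'(u)\,J_sh\,ds\Big],
\]
where $\sum''$ runs over the basis of $W''$. By \eqref{ball},
\begin{equation}\label{morrey}
\sn{1_{B(y,\ell)}J_s}_p\le\ell\,Q(s)\qquad\text{for }\ell\le1 .
\end{equation}
This bounds the contribution of the last term to $Q(t)^2$ by $C\int_0^tQ^2ds$.

To the middle term we apply Lemma \ref{ncbdg}, and then Lemma \ref{rowcol} with $F=\sigma'(u)J_s$ and exponent $\beta$. Part (i) gives $\sn{\sum A_j^*A_j}_{p/2}\le CQ(s)^2$. For $\ell\le1/2$, every set $B(y,\ell)\cap B_0$ lies in one of $C\ell^{-4}$ fixed balls of radius $2\ell$. Hence \eqref{morrey} gives
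\[
\Big\|\sup_y\|1_{B(y,\ell)\cap B_0}F\|^2\Big\|_{p/2}\le C\min(1,\ell^{2-8/p})\,Q(s)^2\qquad\text{for all }\ell>0 .
\]
Since $\beta+8/p<2$, part (ii) gives $\sn{\sum A_jA_j^*}_{p/2}\le CQ(s)^2$.

Let $A$ be the operator obtained by applying $\Gamma_{x,R}$ to the first term. Then $AA^*=\int_0^t\sum''A_jA_j^*\,ds$, where now $A_j=\Gamma_{x,R}K_{t-s}*(e_j\sigma(u))$. The spectral measure of $W''$ is at most
\[
C\kappa^{\gamma-4}|\xi|^{\gamma_2-4}d\xi,\qquad\gamma_2=4-(\gamma-\beta).
\]
For the scalar function $F=\sigma(u(s))$, the covering argument gives the bound $C\min(1,\ell^{4-8/p})M(s)^2$. Since $\gamma_2+8/p<4$, part (ii) yields $\sn A_p^2\le C\kappa^{\gamma-4}M(t)^2$. Gronwall's inequality gives \eqref{high}.
\end{proof}

Now fix $t\le T$, and let $Z=\varphi(u(t,\cdot))$ with $\varphi=\sigma$ or $\varphi=b$. For a deterministic finite signed measure $\Lambda$, define
\[
\N(\Lambda)=\big\|\,|Z\Lambda|_\beta\big\|_p+\Big\|\int Z\,d\Lambda\Big\|_p .
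\]
This seminorm is invariant under translations and reflections of the kernels we use, which are radial. Consequently $\N(P*\Lambda)\le\N(\Lambda)$ for every probability measure $P$. We put
\[
a=\tfrac{3\gamma}4,\qquad\theta=1-\tfrac\gamma4,\qquad\text{so that}\quad\theta>\tfrac12,\quad a+\theta<2 .
\]

\begin{proposition}\label{key}
For $0<R,R'\le T+1$,
\begin{equation}\label{keyest}
\N(m_R)\le CM(t)R^{-a},\qquad\N(m_R-m_{R'})\le CM(t)|R-R'|^\theta\big(R^{-a-\theta}+R'^{-a-\theta}\big).
\end{equation}
\end{proposition}

\begin{proof}
Pairing with a fixed cutoff function gives $|\int Zd\Lambda|\le C|Z\Lambda|_\beta$ for $\Lambda$ supported in $\overline{B(0,T+1)}$. So only the first term of $\N$ matters. By \eqref{norms}, $\N(m_R)\le CM(t)R^{-\beta/2}$, which proves the first estimate. It also proves the second when $R'>2R$. We may therefore assume that $R'=R+h$ with $0<h\le R$. For $\ell>0$ let
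\[
Y=\big\|\rho_\ell*\big(Z(m_R-m_{R'})\big)\big\|=\sup_\psi\Big|\int Z\psi\,d(m_R-m_{R'})\Big|,
\]
where $\psi=\rho_\ell*\phi$ and $\|\phi\|\le1$. For such $\psi$ and $R\le\varrho\le R'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{psi}
\int(|\psi|^2+\ell^2|\nabla\psi|^2)\,dm_\varrho\le Cw^2,\qquad w^2:=\ell^{-1}(R+\ell)^{-3}.
\end{equation}
In particular $\|Y\|_p\le CwM(t)$. Let $\E''$ denote expectation over $W''$ with $W'$ fixed.

{\bf Fluctuations.} By the chain rule and \eqref{psi},
\[
\|D''Y\|\le CwR^{-1}\big(\|\Gamma_{0,R}J_t\|+\|\Gamma_{0,R'}J_t\|\big),
\]
with operator norms on the right. We apply \eqref{poincare} conditionally on $W'$ and use \eqref{high}, to get
\begin{equation}\label{fluct}
\|Y-\E''Y\|_p\le CwR^{-1}\kappa^{\gamma/2-2}M(t).
\end{equation}

{\bf The conditional mean.} Put $Z^z=\varphi(u^z(t,\cdot))$. By \eqref{low} and stationarity, $z\mapsto Z^z(x)$ is Lipschitz into $L^2(\Omega)$. It is an orbit of a strongly continuous unitary group, so it is differentiable. Call its gradient at $z=0$ by $\nabla'Z(x)$. By \eqref{low} and Fatou's lemma,
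\begin{equation}\label{grad}
\Big\|\int\big(|Z|^2+\varrho^2|\nabla'Z|^2\big)dm_\varrho\Big\|_{p/2}\le C(1+\kappa^\gamma)M(t)^2,\qquad R\le\varrho\le R'.
\end{equation}

Let $\mathcal H$ be the complex $L^2$ space of functionals of $W''$, and let $U_x$ be the unitary group on $\mathcal H$ induced by translating $W''$. For fixed $W'$ put $g(x)=Z^x(0)\in\mathcal H$. Covariance gives
\[
Z(x)=U_xg(x),\qquad\nabla'Z(x)=U_x\nabla g(x).
\]
By the spectral theorem we may identify $\mathcal H$ with a space $L^2(\mathcal Y)$ on which $U_x$ is multiplication by $e^{ix\cdot\zeta(\upsilon)}$, $\upsilon\in\mathcal Y$. Write $g_\upsilon$ for the resulting scalar functions of $x$. For each $\upsilon$, Lemma \ref{osc} and \eqref{psi} give
\[
\big\|\rho_\ell*\big(e^{ix\cdot\zeta(\upsilon)}g_\upsilon\,(m_R-m_{R'})\big)\big\|^2\le\frac{Cw^2h}{(R\wedge\ell)^2}\int_R^{R'}[g_\upsilon]_\varrho^2\,d\varrho .
\]
Integration over $\upsilon$ yields
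\[
\E''Y^2\le\frac{Cw^2h}{(R\wedge\ell)^2}\int_R^{R'}\E''\!\int\big(|Z|^2+\varrho^2|\nabla'Z|^2\big)dm_\varrho\,d\varrho .
\]
To justify this step, first replace $Z$ by $\int\rho_\epsilon(z)Z^zdz$, which makes $g$ smooth. Both sides of the last inequality converge in $L^1(\Omega)$ as $\epsilon\to0$. With \eqref{grad} we obtain
\begin{equation}\label{mean}
\|\E''Y\|_p\le Cw\frac{h}{R\wedge\ell}(1+\kappa^{\gamma/2})M(t).
\end{equation}

{\bf Choice of $\kappa$.} If $\ell\ge h$, take $\kappa^2=(R\wedge\ell)/(hR)$, which is at least $1/(T+1)$. Then \eqref{fluct} and \eqref{mean} give
\[
\|Y\|_p\le CwR^{-\gamma/4}\Big(\frac h{R\wedge\ell}\Big)^\theta M(t).
\]
If $\ell<h$, the same estimate follows from $\|Y\|_p\le CwM(t)$. By \eqref{norms} and Minkowski's inequality,
\[
\N(m_R-m_{R'})^2\le\frac{CM(t)^2}{R^{\gamma/2}}\int_0^\infty\frac{\ell^{2-\beta}}{(R+\ell)^3}\Big(\frac h{R\wedge\ell}\Big)^{2\theta}d\ell\le\frac{CM(t)^2}{R^{\beta+\gamma/2}}\Big(\frac hR\Big)^{2\theta}.
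\]
The integral converges at zero because $2-\beta-2\theta=\gamma/2-\beta>-1$. Since $\beta+\gamma/2\le2a$, this proves \eqref{keyest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mom4}]
Let $P$ be a smooth probability density with $P,\nabla P\in L^1\cap L^\infty$. Truncate the integral in \eqref{G4} at $s=1-\epsilon$. Since $\theta>1/2$ and $a+\theta<2$, \eqref{keyest} bounds $\N$ of the resulting measures by $CM(t)r^{1-a}$, uniformly in $\epsilon$. After convolution with $P$ they converge to $P*G_r$ in $L^1\cap L^\infty$, hence also in $\N$. Therefore
\begin{equation}\label{PG}
\N(P*G_r)\le CM(t)r^{1-a},\qquad r\le T,
\end{equation}
with $C$ independent of $P$. By Lemma \ref{kernel} this applies to $K_r$. The BDG inequality now gives
\[
M(t)^2\le C+C\int_0^t(t-s)^{2-2a}M(s)^2ds .
\]
As $2-2a>-1$, Gronwall's inequality for integrable kernels bounds $M(T)$ independently of $\nu$. Lemma \ref{approx} and Fatou's lemma pass the bound to the solution of \eqref{model}. Since $p$ can be taken arbitrarily large, the theorem follows.
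\end{proof}

\subsection{Moments in dimension five}

\begin{theorem}[{\bf Moments for $n=5$}]\label{mom5}
Let $n=5$, let $\sigma,b$ be Lipschitz, and assume $\int(1+|\xi|^2)\,d\mu<\infty$. Then the conclusion of Theorem \ref{mom4} holds on $\R^5$.
\end{theorem}

\begin{proof}
We again work with $u=u^\nu$ and $M(t)$, and use Remark \ref{transfer}. The sums $\sum e_j^2$ and $\sum|\nabla e_j|^2$ are finite constants, and
\begin{equation}\label{energy}
\|G_r*g\|_{H^1(B(x,R))}\le C_T\|g\|_{L^2(B(x,R+r))},\qquad r\le T .
\end{equation}
The difference $v=u(\cdot,\cdot+z)-u$ solves the equation for $u^z-u$ in Lemma \ref{response}, with $W'=W$. By BDG and \eqref{energy},
\[
\big\|\,\|v(t)\|_{H^1(B(0,1))}\big\|_p^2\le C|z|^2M(t)^2+C\int_0^t\big\|\,\|v(s)\|_{L^2(B(0,1))}\big\|_p^2\,ds .
\]
We apply Gronwall's inequality, divide by $|z|$, and let $z\to0$. This gives $\big\|\,\|\nabla u(t)\|_{H^1(B(0,T+1))}\big\|_p\le CM(t)$. The trace inequality $\int|g|^2dm_r\le Cr^{-3}\|g\|^2_{H^1(B(0,T+1))}$ and \eqref{G5} then show, for $Z=\sigma(u(t))$, that
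\[
\Big\|\Big(\sum_j|\langle G_r,Ze_j\rangle|^2\Big)^{1/2}\Big\|_p\le C\Big\|\int\big(|Z|+r^2|\nabla u|\big)dm_r\Big\|_p\le CM(t).
\]
The term with $b$ is treated in the same way. Hence $M(t)^2\le C+C\int_0^tM(s)^2ds$, and we conclude as before.
\end{proof}

\section{H\"older continuity of sample paths in dimension four}\label{Holder}

\begin{theorem}[{\bf H\"older continuity}]\label{holder}
Under the assumptions of Theorem \ref{mom4}, the mild solution of \eqref{model} has a modification that is locally $\alpha$-H\"older continuous on $[0,\infty)\times\R^4$ for every $\alpha<(2-\beta)/4$.
\end{theorem}

\subsection{Proof of Theorem \ref{holder}}

Here $u$ is the solution of \eqref{model}, and $\N$ is defined using $u$. The measures $m_R$ have finite $|\cdot|_\beta$ norm. So by Lemma \ref{approx} and Fatou's lemma, \eqref{keyest} holds for $u$ with $M(t)$ replaced by a constant, and therefore so does \eqref{PG}. Put $\delta=\theta-1/2=(2-\gamma)/4$.

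{\bf Estimate for the kernel increments.} Let $0<r\le r'\le T$, $0\le\epsilon\le1$ and $h=r'-r+\epsilon$. We claim that, uniformly in $\ell$,
\begin{equation}\label{incr}
\N\big(\rho_\ell*(G_r-m_\epsilon*G_{r'})\big)\le Ch^\delta r^{-\gamma/4}.
\end{equation}
If $h\ge r$, then $r'\le2h$, and \eqref{incr} follows from \eqref{PG} because $1-a-\delta\ge-\gamma/4$.

Suppose that $h<r$. The measure $m_\epsilon*m_R$ is the average of $m_{|y+z|}$ with respect to $m_\epsilon(dz)$, where $|y|=R$. Since $a+\theta<2$, the function $|x|^{-a-\theta}$ is superharmonic in $\R^4$. Hence \eqref{keyest} gives $\N(m_R-m_\epsilon*m_R)\le C\epsilon^\theta R^{-a-\theta}$. For $\Lambda_s=r\,m_{rs}-r'm_\epsilon*m_{r's}$ we deduce
\[
\N(\Lambda_s)\le Cr^{1-a}s^{-2}(h/r)^\theta,\qquad\N(\Lambda_1-\Lambda_s)\le Cr^{1-a}s^{-2}(1-s)^\theta .
\]
By \eqref{G4}, truncated as in the proof of \eqref{PG}, the left side of \eqref{incr} is at most
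\[
Cr^{1-a}\Big[(h/r)^\theta+\int_0^1\frac{\min(h/r,1-s)^\theta}{(1-s)^{3/2}}\,ds\Big]\le Cr^{1-a}(h/r)^\delta .
\]
This proves \eqref{incr}.

{\bf Estimate for the time increments.} Let $t\le t'\le T$. Apply BDG to the equation for $\rho_\ell*u$, using \eqref{incr} for $s<t$ and \eqref{PG} for $t<s<t'$. The function $r^{-\gamma/2}$ is integrable, and $\int_0^hr^{2-2a}dr=Ch^{6\delta}$. Letting $\ell\to0$, we obtain
\begin{equation}\label{both}
\|u(t,x)-m_\epsilon*u(t',x)\|_p\le C(t'-t+\epsilon)^\delta .
\end{equation}
The case $\epsilon=0$ is the required estimate in time.

{\bf Estimate for the spatial increments.} Take $t=t'$ in \eqref{both} and average over the radius. This gives $\|u-\rho_\ell*u\|_p\le C\ell^\delta$ at every point. Let $d(\ell)=\|\nabla\rho_\ell*u(t,0)\|_p$. The identity
\[
\nabla\rho_\ell*u=\nabla\rho_\ell*(u-\rho_{2\ell}*u)+\rho_\ell*\nabla\rho_{2\ell}*u
\]
gives $d(\ell)\le C\ell^{\delta-1}+d(2\ell)$, and hence $d(\ell)\le C\ell^{\delta-1}$ for $\ell\le1$. Choosing $\ell=|x-x'|\le1$, we find
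\[
\|u(t,x)-u(t,x')\|_p\le C|x-x'|^\delta .
\]
These estimates hold for arbitrarily large $p$ and for $\gamma$ arbitrarily close to $\beta$. Kolmogorov's continuity criterion completes the proof. \qed

\section{Infinite moments in dimensions $n\ge6$}\label{blow}

We now show that Theorem \ref{mom5} has no analogue in higher dimensions. With polynomially small probability, the solution is almost radial near two antipodal points for a short time. A coefficient with fine oscillations then creates a converging spherical wave, which is very large when it reaches the center. The notation of this section is independent of the preceding two.

\begin{theorem}[{\bf Failure of moment bounds}]\label{counter}
Let $n\ge6$ and $d=\lfloor n/2\rfloor-2\ge1$. Suppose that all moments of $\mu$ are finite and that the support of $\mu$ has nonempty interior. There exist $p<\infty$, depending only on $n$, and $\sigma\in C^d(\R)$ with $\|\sigma-1\|_{C^d}\le1/2$, such that the mild solution of \eqref{model} with $b=0$ satisfies
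\[
\E|u(t,x)|^p=\infty\qquad\text{for all }t>0,\ x\in\R^n .
\]
\end{theorem}

\begin{proof}
Put $\eta=1/(64n^2)$ and $m=4/\eta$. We construct $\sigma=1+\sum_{i\ge1}\sigma_i$, where
\[
\sigma_i(v)=\epsilon_i\chi_i(v)\cos\Big(\frac{\lambda_iv}{c_i}-\frac{(n-1)\pi}4\Big),\qquad\epsilon_i=\lambda_i^{-d-1/16}.
\]
Here $\chi_i\in C_c^\infty((0,\infty))$ takes values in $[0,1]$ and equals one on $[c_i/(8i),2ic_i]$. At stage $i$ we choose $c_i$ and $\chi_i$ first, and $\lambda_i$ last. We always take $\lambda_i$ so large that
\begin{equation}\label{rules}
\|\sigma_i\|_{C^d}\le2^{-i-1},\qquad\epsilon_i\le2^{-i}\epsilon_j^2\quad\text{for }j<i .
\end{equation}
We will show that for $\lambda_i$ large enough, $\|u(t,0)\|_p\ge i$ for all $t\in[1/i,i]$, whatever later choices are made subject to \eqref{rules}. This proves the theorem.

Fix $i$ and drop it from $\lambda,\epsilon,c$. Constants may depend on $i$, $c$, $\chi_i$ and the earlier stages, but not on $\lambda$, on $t\in[1/i,i]$, or on later stages. Choose $\delta>0$ such that $\sigma_j=0$ on $(-\infty,3\delta]$ for $j<i$. Put
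\[
t_0=t/2,\qquad x_\pm=(\pm t_0,0,\dots,0),\qquad I=[t_0-\lambda^{-3/4},t_0].
\]

{\bf Step 1. A rare event.} Let $\Phi$ be the Gaussian solution corresponding to $\sigma=1$. The fields $\partial_x^\alpha\Phi$ and $\partial_x^\alpha\partial_t\Phi$ are locally H\"older continuous of every order less than $1/2$. Let $\|\Phi\|_X$ be the sum of their $C^{5/12}$ norms on $[0,i]\times\overline{B(0,4i)}$ over $|\alpha|\le m+1$. Let $\Xi\in\R^N$ be the vector of their values at $(t_0,x_\pm)$ for $|\alpha|\le m$. The number $N$ depends only on $n$, and we fix $p=2N/\eta$.

The vector $\Xi$ is nondegenerate. Indeed, a linear combination of its entries has variance
\[
\int_0^{t_0}\!\!\int\Big|A_1(\xi)\frac{\sin s|\xi|}{|\xi|}+A_2(\xi)\cos s|\xi|\Big|^2\mu(d\xi)\,ds,
\]
where $A_1,A_2$ are combinations of the functions $\xi^\alpha e^{ix_\pm\cdot\xi}$. If the variance is zero, then $A_1$ and $A_2$ vanish on an open set, so all coefficients vanish. By compactness, the nondegeneracy is uniform in $t$. For the same reason, there is a finite combination $H$ of the $e_j$, with uniformly bounded coefficients and derivatives, such that $H-1$ vanishes to order $m$ at $x_\pm$.

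Write $\Phi=\tilde\Phi+\mathcal L\Xi$, where $\mathcal L\Xi=\E[\Phi|\Xi]$ and $\tilde\Phi$ is independent of $\Xi$. The linear map $\mathcal L:\R^N\to X$ is bounded uniformly in $t$. Let $\Xi^*$ be the vector of the same derivatives of the function $(s,x)\mapsto|x|$, and choose $c>0$ so small that $\|\mathcal L(c\,\Xi^*)\|_X\le\delta/2$ for all $t\in[1/i,i]$. Define
\[
A=\{\|\tilde\Phi\|_X\le\delta,\ |\Xi-c\,\Xi^*|\le\lambda^{-2}\}.
\]
Anderson's inequality and the positivity of centered Gaussian balls \cite{Bog} give $\P(\|\tilde\Phi\|_X\le\delta)\ge\P(\|\Phi\|_X\le\delta)>0$. Therefore
\begin{equation}\label{prob}
\P(A)^{1/p}\ge C^{-1}\lambda^{-\eta}.
\end{equation}
For large $\lambda$ we have $\|\Phi\|_X\le2\delta$ on $A$. For $s\in I$, put $r=t-s$ and
\[
\Pi_r=\big\{x:\ ||x|-r|\le\lambda^{-1+2\eta},\ \ |x_j|\le\lambda^{-\eta/2}\text{ for }j\ge2\big\}.
\]
This set lies within $C\lambda^{-\eta/2}$ of $\{x_+,x_-\}$. By Taylor's formula, on $A$ and for $x\in\Pi_r$,
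\begin{equation}\label{radial}
|\Phi(s,x)-c|x||\le C\big(\lambda^{-2}+|I|^{17/12}\big)\le C\lambda^{-17/16},\qquad|H(x)-1|\le C\lambda^{-2}.
\end{equation}

{\bf Step 2. Comparison of $u$ with $\Phi$.} Let $\tau$ be the first time at which $|\Phi|$ exceeds $2\delta$ somewhere in $B(0,4i)$. Then $\tau\ge i$ on $A$. The difference $v=u-\Phi$ equals $\int G*[(\sigma(u)-1)dW]$. Up to time $\tau$ and in this ball, $|\sigma(\Phi)-1|\le2\epsilon$, so $|\sigma(u)-1|\le|v|+2\epsilon$. By \eqref{energy}, BDG and Gronwall's inequality, for every $q<\infty$,
\begin{equation}\label{close}
\big\|1_{s\le\tau}\|v(s)\|_{H^1(B(0,4i-s))}\big\|_q\le C_q\epsilon,\qquad s\le i .
\end{equation}
On $A$, the terms $\sigma_j(u)$ with $j<i$ vanish unless $|v|\ge\delta$. The Lipschitz constant of $\sigma_i$ is at most $C\lambda^{-1/16}$. Hence on $A$,
\[
|\sigma(u)-1-\sigma_i(\Phi)|\le C|v|^{\frac{n-1}{n-2}}+C\lambda^{-1/16}|v|+\epsilon^2 .
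\]
The trace of $H^1$ on a sphere lies in $L^{2(n-1)/(n-2)}$. Integrating over the radii that meet $\Pi_r$ and using \eqref{close}, we get
\begin{equation}\label{error}
\big\|1_A\|\sigma(u(s))-1-\sigma_i(\Phi(s))\|_{L^2(\Pi_r)}\big\|_p\le C\lambda^{-\frac12+\eta}\,\epsilon\,\lambda^{-\frac1{16n}},\qquad s\in I .
\end{equation}

{\bf Step 3. A test function.} Put $L=\lambda^{1-\eta}$, and let
\[
\psi(x)=e^{\sqrt{-1}\,\lambda x_1}(\rho*\rho)_{1/L}(x),\qquad\Psi_r=\psi*G_r,
\]
where the subscript $1/L$ denotes the same rescaling as for $\rho$. Then $\|\psi\|_{L^1}=1$ and $\hat\psi\ge0$. Plancherel's theorem gives $\|\Psi_r\|\le C\lambda^{n/2-1}$, and $|\Psi_r|_\mu\le C$ because $\mu$ is finite.

The function $\Psi_r$ is supported in $\overline{B(0,r+2/L)}$. We claim that outside $\Pi_r$ it is $O(\lambda^{-l})$ for every $l$. Write $\Psi_r(x)=\langle G_r,\psi(x-\cdot)\rangle$, and call the integration variable $y$. If $|x|<r-\lambda^{-1+2\eta}$, then $G_r$ is smooth on the support of the test function, and each derivative of $G_r$ costs at most $C\lambda^{1-2\eta}$. Each integration by parts in $y_1$ therefore gains $\lambda^{-\eta}$. If $|x_j|>\lambda^{-\eta/2}$ for some $j\ge2$, we integrate by parts with $y_1\partial_j-y_j\partial_1$, which annihilates $G_r$. Each step gains $CL/(\lambda|x_j|)\le C\lambda^{-\eta/2}$, and $G_r$ has finite order. This proves the claim. In particular,
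\begin{equation}\label{L1}
\|\Psi_r\|_{L^1}\le C\lambda^{\frac{n-3}2+\eta}.
\end{equation}

Let $\mathcal J$ be the Fourier transform of $m_\lambda$. The asymptotics of Bessel functions give, on $\Pi_r$,
\[
\cos\big(\lambda|x|-\tfrac{(n-1)\pi}4\big)=C_n(\lambda t_0)^{\frac{n-1}2}\mathcal J(x)+O(\lambda^{-3/4}),\qquad C_n>0 .
\]
On the other hand,
\[
\int\Psi_r\mathcal J\,dx=\frac{\sin\lambda r}\lambda\int\hat\psi\,dm_\lambda,\qquad\int\hat\psi\,dm_\lambda\ge C^{-1}\lambda^{-(n-1)\eta}.
\]
We combine these facts with \eqref{radial}, \eqref{error} and \eqref{L1}. On $A$ and for $s\in I$,
\begin{equation}\label{main}
\int\Psi_{t-s}\,\sigma(u(s))H\,dx=\Theta\sin\lambda(t-s)+\mathcal E(s),
\end{equation}
where $\Theta$ is a deterministic constant and
\[
\Theta\ge C^{-1}\epsilon\lambda^{\frac{n-3}2-(n-1)\eta},\qquad\|1_A\mathcal E(s)\|_p\le C+C\epsilon\lambda^{\frac{n-3}2+\eta-\frac1{16n}} .
\]
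The additive constant $C$ accounts for $\int\Psi_rH$ and for the complement of $\Pi_r$.

{\bf Step 4. The lower bound.} The variable $\int\psi\,u(t)\,dx$ is the terminal value of a martingale with quadratic variation $\int_0^t|\Psi_{t-s}\sigma(u(s))|_\mu^2ds$. We use stationarity, the lower BDG inequality, and $|\langle g,H\rangle|\le C|g|_\mu$. Since $\lambda|I|\to\infty$, \eqref{main} gives
\[
\|u(t,0)\|_p\ge\Big\|\int\psi\,u(t)\,dx\Big\|_p\ge|I|^{1/2}\Big(C^{-1}\Theta\,\P(A)^{1/p}-C\sup_{s\in I}\|1_A\mathcal E(s)\|_p\Big).
\]
By \eqref{prob}, the first term in the bracket is at least $C^{-1}\epsilon\lambda^{(n-3)/2-n\eta}$. This tends to infinity, and it dominates the second term because $(n+1)\eta<1/(16n)$. Finally $(n-3)/2-d\ge1/2$, so
\[
\|u(t,0)\|_p\ge C^{-1}\lambda^{\frac12-\frac1{16}-\frac38-n\eta}\ge C^{-1}\lambda^{1/32}.
\]
The right side exceeds $i$ when $\lambda$ is large. This completes stage $i$ and the proof.
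\end{proof}

\begin{corollary}
Let $k(x)=e^{-|x|^2}$. The mild solution of \eqref{model} has finite moments of all orders for all Lipschitz $\sigma$ and $b$ if and only if $n\le5$.
\end{corollary}

\begin{proof}
Use \cite{Dalang} for $n\le3$, and Theorems \ref{mom4}, \ref{mom5} and \ref{counter} for $n\ge4$.
\end{proof}

\section{Conclusion}

In dimension four, the nonlinear stochastic wave equation has all moments and H\"older continuous paths for the whole admissible range of Riesz kernels, although its fundamental solution is not a measure. The viscous equation provides regular approximations, and cancellation along spheres provides bounds that survive the inviscid limit. For smooth noise, the moment bounds persist in dimension five and fail from dimension six on.

Some questions are not answered here. Our exponent $(2-\beta)/4$ is half of the one known for affine $\sigma$ \cite{CD}, and we do not expect it to be optimal. In dimension four we do not treat spectral measures that violate \eqref{riesz}. For $n\ge5$ we do not decide whether the moments are finite for Riesz kernels, or whether the paths are continuous.

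\section{Appendix}

The proofs of Lemmas \ref{trace} and \ref{osc} use the following Hardy inequality for smooth $g$ on $[0,\pi]$:
\begin{equation}\label{hardy}
\int_0^\pi|g|^2d\vartheta+\sup_\vartheta\ \sin\vartheta\,|g(\vartheta)|^2\le C\int_0^\pi(|g|^2+|g'|^2)\sin^2\vartheta\,d\vartheta .
\end{equation}
For the first term, write $1=(\sin\vartheta\cos\vartheta)'+2\sin^2\vartheta$ and integrate by parts. The second term is then bounded by integrating $(\sin\vartheta|g|^2)'$.

\begin{proof}[Proof of Lemma \ref{trace}]
We may assume that $x=0$, $\|F\|=1$ and $F$ is smooth. Put $V=G_r*F$ and $\Gamma=\Gamma_{0,R}$. If $\Gamma V\ne0$, then $||y|-R|\le r+\ell$, which we assume from now on.

{\bf Step 1. Energy bounds.} We have $\|\nabla V\|\le1$, and $\|V\|\le\|F\|_{\dot H^{-1}}\le C\ell$ by Hardy's inequality. Let $\mathcal R$ be a generator of rotations about $y$. It commutes with convolution by $G_r$, and $\mathcal RF$ is the divergence of a field of $L^2$ norm at most $\ell$. Hence $\|\mathcal RV\|\le\ell$. Integration along rays gives $\int_{\partial B(0,R)}|V|^2\le2\int_{|z|>R}|V||\nabla V|$. Using Hardy's inequality once more, in the form $\int_{\partial B(0,R)}|V|^2\le2R\int|V||\nabla V|/|z|$, we obtain
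\begin{equation}\label{easy}
\|\Gamma V\|^2\le C\min(1,\ell/R).
\end{equation}
If $r\le8\ell$, then $R+\ell$ and $|y|+\ell$ are comparable, and \eqref{easy} proves the lemma. So let $r>8\ell$.

{\bf Step 2. The part of the sphere where $|z-y|\le r/2$.} Here $|V|\le Cr^{-3}\|F\|_{L^1}\le Cr^{-3}\ell^2$. The contribution to $\|\Gamma V\|^2$ is at most
\[
CR^{-1}\min(R,r)^3r^{-6}\ell^4\le\frac{C\ell^2}{r(R+r)}\le\frac{C\ell^2}{r(|y|+\ell)} .
\]

{\bf Step 3. The part where $|z-y|>r/2$.} If $|y|\le\ell$ and this part is nonempty, then $R\ge3r/8$, and \eqref{easy} suffices. Let $|y|>\ell$. Use polar coordinates $(\varrho,\vartheta,\omega')$ centered at $y$, where $\vartheta$ is the angle with the vector $y$ and $\omega'\in\mathbb S^2$. Then $|z|^2=|y|^2+\varrho^2+2\varrho|y|\cos\vartheta$. On $\partial B(0,R)$, the angle $\vartheta$ is a function of $\varrho$, and the surface measure is $R|y|^{-1}\varrho^2\sin\vartheta\,d\varrho\,d\omega'$. By \eqref{hardy}, the contribution is at most
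\[
\frac C{|y|}\int_{r/2}^\infty\|V(y+\varrho\,\cdot)\|_{H^1(\mathbb S^3)}^2\,\varrho^2d\varrho\le\frac C{r|y|}\Big(\|V\|^2+\sum_{\mathcal R}\|\mathcal RV\|^2\Big)\le\frac{C\ell^2}{r|y|}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
By scaling we may take $R=1$. The term in which the derivative falls on $g\psi$ is bounded by the Cauchy--Schwarz inequality. For the other term, let $\vartheta$ be the angle with $\zeta$. On each meridian,
\[
\int_0^\pi i|\zeta|\cos\vartheta\,e^{i|\zeta|\cos\vartheta}g\psi\sin^2\vartheta\,d\vartheta=\int_0^\pi e^{i|\zeta|\cos\vartheta}\partial_\vartheta(\cos\vartheta\sin\vartheta\,g\psi)\,d\vartheta .
\]
The right side is at most $\int_0^\pi\big(|g\psi|+\sin\vartheta|\partial_\vartheta g||\psi|+\sin\vartheta|g||\partial_\vartheta\psi|\big)d\vartheta$ in absolute value. We apply the Cauchy--Schwarz inequality and \eqref{hardy}, and integrate over the meridians.
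\end{proof}

\begin{proof}[Proof of Lemma \ref{ncbdg}]
Compressing by finite rank projections does not increase the right side, so it suffices to treat matrices. Replace $A_j$ by $\left(\begin{smallmatrix}0&A_j\\A_j^*&0\end{smallmatrix}\right)$, whose square has the diagonal blocks $A_jA_j^*$ and $A_j^*A_j$. We may thus assume that the $A_j$ are self-adjoint. Let $X$ be the stochastic integral. Diagonalizing $X$ and using Young's inequality gives
\[
\mathrm{tr}(X^lA_jX^{p-2-l}A_j)\le\mathrm{tr}(X^{p-2}A_j^2),\qquad0\le l\le p-2 .
\]
After localization, It\^o's formula and H\"older's inequality show that $y(t)=\E\,\mathrm{tr}X_t^p$ satisfies
\[
y'\le\tfrac{p(p-1)}2\,y^{1-2/p}\,\sn{{\textstyle\sum_j}A_j^2}_{p/2}.
\]
Integrating this inequality proves the lemma.
\end{proof}

\end{document}
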